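\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Def}[1]{\emph{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lat}{\mathcal{L}_n(q)}
\newcommand{\AF}{\mathcal{A}_n(q)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Poset}{\mathcal{P}}
\newcommand{\Angle}[1]{\langle#1\rangle}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\boxi}{box}
\DeclareMathOperator{\Tr}{Tr}

\title[Order dimension of subspace lattices]
{The order dimension of subspace lattices\\ via coverings by crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
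\keywords{Order dimension; subspace lattices; finite projective geometries;
Ferrers relations; fractional dimension; boxicity.}

\begin{document}

\begin{abstract}
We prove that the lattice of subspaces of $\F_q^n$ has order dimension at most
$Cq^{n-2}/n$, where $C$ is an absolute constant. For every fixed $q$, this
improves the elementary upper bound by a factor of order $n$ and matches the
classical lower bound, so that the dimension is $\Theta(q^n/n)$. We also
determine the fractional dimension of these lattices up to an absolute constant,
for all $q$ and all $n \geq 3$. Finally, we deduce that the symplectic graphs
over a fixed field attain the spectral lower bound for boxicity up to a constant
factor.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
The order dimension of a poset is the least number of integer coordinates needed
to encode its elements in such a way that they are compared componentwise. It was
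introduced by Dushnik and Miller~\cite{DM41}, and its first example is the lattice
of subsets of an $n$-element set, which has dimension $n$. We study the
$q$-analogue of this example, that is, the lattice $\Lat$ of all subspaces of
$\F_q^n$. A subspace is determined by the points of the projective space that it
contains, and therefore
\begin{equation*}
\dim \Lat \leq \frac{q^n-1}{q-1}.
\end{equation*}

The problem of estimating $\dim \Lat$ arose in the search for small lattices of
large dimension. A lower bound of order $2^n/n$ for $q=2$ goes back to Ganter,
Nevermann, Reuter, and Stahl~\cite{GNRS87}, and F\"uredi and Kahn~\cite{FK88}
obtained a lower bound of order $q/\ln q$ for projective planes. Bounds of this
shape follow by counting the pairs that a single coordinate can separate. Adiga,
Chandran, and Sivadasan~\cite{ACS14} gave a spectral version of this count for the
boxicity of graphs, and Hodor, Micek, and Trotter~\cite{HMT26} recently applied it
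to projective spaces of higher dimension. For fixed $q$, the count yields a lower
bound of order $q^n/n$. To our knowledge, no upper bound $o(q^n)$ was known for
any $q$, so that a gap of order $n$ remained. The usual random choice of
coordinates (see for instance~\cite{HMT26}) does not reduce this gap. Indeed, it
loses the logarithm of the number of pairs to separate, which is again of
order~$n$.
\smallbreak

We close the gap. We show that for all prime powers $q$ and all $n \geq 3$,
\begin{equation*}
\frac{q^{n-2}}{n \ln q} \leq \dim \Lat \leq 2000\, \frac{q^{n-2}}{n}.
\end{equation*}
The new part is the upper bound. It implies that $\dim \Lat = \Theta(q^n/n)$ over
every fixed finite field. When $q$ grows, the two bounds still differ by a factor
of order $\ln q$, and in particular we do not settle the case of projective
planes. For the fractional dimension, we remove this last factor as well.
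\smallbreak

Our coordinates are built from sets of pairs of words that we call crosses. One has
to cover all pairs by crosses with little overlap, and the difficulty is that the
pairs missed by a few random crosses have no usable structure. We therefore
choose crosses by whole families. Half of the letters of a pair form its
signature, and each family covers all the pairs whose signature lies in a
prescribed set. What is left after a random choice of families is then contained
in a union of smaller copies of the initial problem, and these are treated by
induction. The idea of completing a partial random covering by means of a shorter
one is due, in the setting of covering codes, to Cooper, Ellis, and
Kahng~\cite{CEK02} and to Krivelevich, Sudakov, and Vu~\cite{KSV03}. The families
of crosses are what makes it applicable here.
\smallbreak

The text has three sections.
\smallbreak

Section~\ref{sec:prelim} collects the definitions that we need, and recalls how
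the dimension of $\Lat$ is expressed as a covering problem on the non-incident
pairs formed by a point and a hyperplane.
\smallbreak

In Section~\ref{sec:upper}, we write these pairs in affine coordinates, introduce
crosses and signatures, and prove the upper bound.
\smallbreak

Section~\ref{sec:sharp} contains a proof of the lower bound, included for
completeness, and the main result, Theorem~\ref{thm:main}. It ends with the
results on the fractional dimension and on boxicity.

\subsubsection*{General notations and conventions}
We write $[i,j]$ for the set of integers from $i$ to $j$, and $[j]$ for $[1,j]$.
The letter $q$ always stands for a prime power. Vectors of $\F_q^k$ are seen as
words $x = x_1 \dots x_k$, and $\Angle{x,a} := x_1a_1 + \dots + x_ka_k$. No attempt
is made to optimize numerical constants.

\section{Preliminaries}\label{sec:prelim}

We recall here the notions of dimension and of Ferrers relation, and the link
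between them for subspace lattices. The material of this section is standard.

\subsection{Posets and dimension}
Let $\Poset$ be a finite poset with at least two elements. A \Def{coordinate} on
$\Poset$ is an order-preserving map $\eta : \Poset \to \N$. It \Def{separates} a
pair $(x,y)$ if $\eta(x) > \eta(y)$, which is possible only if $x \not\leq y$.
\smallbreak

The \Def{dimension} $\dim \Poset$ is the least $d$ for which there are $d$
coordinates such that each pair $(x,y)$ with $x \not\leq y$ is separated by one of
them. The \Def{fractional dimension}~\cite{BS92} $\fdim \Poset$ is the infimum of
the ratios $d/r$ for which there are $d$ coordinates, not necessarily distinct,
such that each of these pairs is separated by at least $r$ of them. One has
$\fdim \Poset \leq \dim \Poset$.
\smallbreak

Both notions are often defined with linear extensions. This gives the same
numbers, since any coordinate can be refined into a linear extension by breaking
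ties according to a fixed one.

\subsection{Ferrers relations}
Let $X$ and $Y$ be finite sets and $R \subseteq X \times Y$. The \Def{row} of
$x \in X$ is the set $R(x) := \{y \in Y : (x,y) \in R\}$, and $R$ is a
\Def{Ferrers relation} if its rows are totally ordered by inclusion. For instance,
if $X' \subseteq X$ and $Y' \subseteq Y$, and if $f$ and $g$ are maps from $X'$ and
$Y'$ to the same totally ordered set, then
\begin{equation}\label{equ:ferrers}
\{(x,y) \in X' \times Y' : f(x) < g(y)\}
\end{equation}
is a Ferrers relation. For $S \subseteq X \times Y$, we denote by $\tau(S)$ the
least number of Ferrers relations whose union is $S$. This is the Ferrers
dimension~\cite{Cog82} of the complement of $S$. Clearly,
$\tau(S \cup S') \leq \tau(S) + \tau(S')$.
\smallbreak

We say that $S \subseteq X \times Y$ is a \Def{pullback} of
$S_0 \subseteq X_0 \times Y_0$ if there are subsets $X' \subseteq X$ and
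$Y' \subseteq Y$, and maps $\varphi : X' \to X_0$ and $\psi : Y' \to Y_0$, such that
\begin{equation}
S = \{(x,y) \in X' \times Y' : (\varphi(x), \psi(y)) \in S_0\}.
\end{equation}
A pullback of a Ferrers relation is a Ferrers relation, because preimages preserve
inclusions. Hence $\tau(S) \leq \tau(S_0)$ whenever $S$ is a pullback of $S_0$.

\subsection{Subspace lattices and antiflags}
Let $n \geq 3$. The \Def{subspace lattice} $\Lat$ is the set of subspaces of
$\F_q^n$ ordered by inclusion. Its \Def{points} and \Def{hyperplanes} are the
subspaces of dimension $1$ and $n-1$. An \Def{antiflag} is a pair $(P,H)$ formed
by a point and a hyperplane such that $P \not\subseteq H$. The set of antiflags is
denoted by $\AF$, and is seen as a relation between points and hyperplanes.
\smallbreak

There are $N := (q^n-1)/(q-1)$ points and as many hyperplanes. Each point and each
hyperplane belongs to $q^{n-1}$ antiflags, so that
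\begin{equation}\label{equ:antiflags}
q^{2n-2} \leq \#\AF = Nq^{n-1} \leq 2q^{2n-2}.
\end{equation}
Let $\mu_n(q)$ be the greatest cardinality of a Ferrers relation contained in
$\AF$. The first equality below is a case of the description of the dimension of a
lattice by its irreducible elements (see~\cite{GW99}).

\begin{Proposition}\label{prop:covering}
For any $n \geq 3$, one has $\dim \Lat = \tau(\AF)$ and
$\fdim \Lat = \#\AF / \mu_n(q)$.
\end{Proposition}

\begin{proof}
The pairs formed by a point and a hyperplane and separated by a given coordinate
are antiflags, and they form a Ferrers relation by~\eqref{equ:ferrers}. This gives
$\dim \Lat \geq \tau(\AF)$. Moreover, if $d$ coordinates separate each antiflag at
least $r$ times, then $r\, \#\AF \leq d\, \mu_n(q)$. Thus,
$\fdim \Lat \geq \#\AF / \mu_n(q)$.
\smallbreak

Conversely, let $R \subseteq \AF$ be a Ferrers relation. For a subspace $U$, let
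$\eta_R(U)$ be the maximum of $\#R(P)$ over the points $P \subseteq U$, with
$\eta_R(0) := 0$. This is a coordinate. Let $(P,H) \in R$. For any point
$P' \subseteq H$ one has $H \notin R(P')$, and so $R(P') \subsetneq R(P)$.
Therefore, $\eta_R(H) < \eta_R(P)$.
\smallbreak

If $U \not\subseteq U'$, then there is an antiflag $(P,H)$ such that
$P \subseteq U$ and $U' \subseteq H$, and any coordinate separating $(P,H)$ also
separates $(U,U')$. It follows that $\dim \Lat \leq \tau(\AF)$. Finally, the group
$G := \mathrm{GL}_n(\F_q)$ is transitive on antiflags. The $\#G$ images of a Ferrers
relation of cardinality $\mu_n(q)$ thus contain each antiflag exactly
$\#G\, \mu_n(q) / \#\AF$ times, which gives the remaining inequality.
\end{proof}

\section{Crosses and coverings of antiflags}\label{sec:upper}

This section is devoted to the upper bound. We first replace the antiflags by
relations between words. We then cover a large part of such a relation by means of
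crosses, in such a way that the rest reduces to the same relation on shorter words.

\subsection{Affine relations}
Let $k \geq 0$. For $(x,y)$ and $(a,b)$ in $\F_q^k \times \F_q$, the \Def{value} of
the pair $((x,y),(a,b))$ is
\begin{equation}
t := y + b + \Angle{x,a}.
\end{equation}
The \Def{affine relation} $\E_k$ is the set of the pairs with non-zero value. The
field being fixed, we set $D(k) := \tau(\E_k)$.
\smallbreak

For instance, $\E_0$ is the relation $y \neq -b$. Given any total order on $\F_q$,
it is the union of the Ferrers relations $y < -b$ and $y > -b$. Thus, $D(0) \leq 2$.

\begin{Lemma}\label{lem:fixing}
Let $I$ and $J$ be disjoint subsets of $[k]$. Prescribe the letters $x_i$ for
$i \in I$ and the letters $a_i$ for $i \in J$, and let $S$ be the set of the
elements of $\E_k$ having these letters. Then $\tau(S) \leq D(k - \#I - \#J)$. In
particular, $D(k) \leq 2q^k$.
\end{Lemma}

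\begin{proof}
One has
\begin{equation}
t = \Big(y + \sum_{i \in J} x_ia_i\Big) + \Big(b + \sum_{i \in I} x_ia_i\Big)
+ \sum_{i \notin I \cup J} x_ia_i .
\end{equation}
Once the letters are prescribed, the first term depends only on $(x,y)$ and the
second one only on $(a,b)$. Hence $S$ is a pullback of $\E_{k-\#I-\#J}$. For the
last assertion, take $I := [k]$ and $J := \emptyset$, and sum over the $q^k$
words~$x$.
\end{proof}

\begin{Proposition}\label{prop:charts}
For any $n \geq 3$,
\begin{equation}
\tau(\AF) \leq n + \sum_{s=1}^{n-1} s\, D(n-1-s).
\end{equation}
\end{Proposition}

\begin{proof}
Represent each point by its spanning vector $x$ whose first non-zero letter is $1$.
Represent each hyperplane as the kernel of $\Angle{\cdot,a}$, where the last non-zero
letter of $a$ is $1$. For $i,j \in [n]$, let $S_{ij}$ be the set of the antiflags
for which these two letters are $x_i$ and $a_j$.
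\smallbreak

If $i > j$, then $\Angle{x,a} = 0$ and $S_{ij}$ is empty. If $i = j$, then
$\Angle{x,a} = 1$, so that $S_{ii}$ is a Cartesian product, and thus a Ferrers
relation. If $i < j$, then
\begin{equation}
\Angle{x,a} = x_j + a_i + \sum_{i < l < j} x_la_l,
\end{equation}
and $S_{ij}$ is a pullback of $\E_{j-i-1}$. The statement follows since, for
$s \in [n-1]$, there are $s$ pairs $i<j$ such that $j-i-1 = n-1-s$.
\end{proof}

Together, these two results already give $\dim \Lat = O(q^{n-2})$. Our task is to
gain a factor of order $k$ in the bound on $D(k)$.

\subsection{Crosses}
Let $k \geq 1$ and $u,v \in \F_q^k$. The \Def{cross} $C(u,v)$ is the set of the
pairs $(x,a)$ of words of length $k$ for which there is a position $j \in [k]$ such
that
\begin{equation}\label{equ:cross}
a_i = v_i \mbox{ for all } i < j \qquad \mbox{and} \qquad
x_i = u_i \mbox{ for all } i > j.
\end{equation}
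For such a position $j$, one has
\begin{equation}\label{equ:product}
\Angle{x-u,a-v} = (x_j-u_j)(a_j-v_j).
\end{equation}
An element $((x,y),(a,b))$ of $\E_k$, of value $t$, is \Def{captured} by $(u,v)$ if
$(x,a) \in C(u,v)$ and $t \neq \Angle{x-u,a-v}$.
\smallbreak

For a word $x$ of length $k$, let $h(x)$ be the position of its last non-zero letter
and $\ell(x)$ be the position of its first non-zero letter, with $h(0) := 0$ and
$\ell(0) := k+1$.

\begin{Lemma}\label{lem:cross}
Let $k \geq 1$ and $u,v \in \F_q^k$. There are $2q$ Ferrers relations contained in
$\E_k$ whose union contains all the elements captured by $(u,v)$.
\end{Lemma}

\begin{proof}
The value of a pair can be written
\begin{equation}
t = \big(y + \Angle{x,v}\big) + \big(b + \Angle{u,a-v}\big) + \Angle{x-u,a-v}.
\end{equation}
It is therefore preserved when one applies the bijections
$(x,y) \mapsto (x-u, y + \Angle{x,v})$ and $(a,b) \mapsto (a-v, b + \Angle{u,a-v})$
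to the two members of the pair. Hence we can assume that $u = v = 0$.
\smallbreak

Fix $\beta \in \F_q$. Let $X'$ be the set of the $(x,y)$ such that
$y + \beta \neq 0$, and $Y'$ be the set of the $(a,b)$ such that $b = \beta$. Define
maps from $X'$ and $Y'$ to $[0,k+1] \times \F_q$ by
\begin{equation}
f(x,y) := \Big(h(x), -\frac{y+\beta}{x_{h(x)}}\Big)
\qquad \mbox{and} \qquad
g(a,\beta) := \big(\ell(a), a_{\ell(a)}\big),
\end{equation}
where the second component is taken to be $0$ when the word is zero. Consider a
pair in $X' \times Y'$ such that $h(x) \leq \ell(a)$. There are two cases.
\begin{itemize}
\item If $h(x) < \ell(a)$, then $t = y + \beta \neq 0$, and $f(x,y) \neq g(a,\beta)$.
\item If $h(x) = \ell(a) = j$, then $j \in [k]$ and $t = y + \beta + x_ja_j$. Thus,
$t \neq 0$ if and only if $f(x,y) \neq g(a,\beta)$.
\end{itemize}
Choose a total order on $\F_q$. This order and its reverse define two lexicographic
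orders on $[0,k+1] \times \F_q$, the first component being compared in the usual
way in both. By~\eqref{equ:ferrers}, they give two Ferrers relations. Their union is
the set of the pairs in $X' \times Y'$ such that $h(x) \leq \ell(a)$ and
$f(x,y) \neq g(a,\beta)$, that is, such that $h(x) \leq \ell(a)$ and $t \neq 0$. In
particular, both are contained in $\E_k$.
\smallbreak

An element captured by $(0,0)$ satisfies $h(x) \leq \ell(a)$, $t \neq 0$, and
$y + b = t - \Angle{x,a} \neq 0$. It thus belongs to one of the two relations built
from $\beta := b$. Letting $\beta$ range over $\F_q$, we obtain the statement.
\end{proof}

\subsection{Signatures}
Let $m \geq 1$ and $k \geq 2m$. The \Def{signature} of an element $((x,y),(a,b))$ of
$\E_k$ is the pair $(\xi,\alpha) \in \F_q^m \times \F_q^m$ defined by
\begin{equation}
\xi := x_2\, x_4 \dots x_{2m} \qquad \mbox{and} \qquad
\alpha := a_1\, a_3 \dots a_{2m-1}.
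\end{equation}
Note that $\xi$ and $\alpha$ are read at disjoint sets of positions, so that
Lemma~\ref{lem:fixing} applies to the elements having a given signature.
\smallbreak

Two signatures $(\xi,\alpha)$ and $(\xi',\alpha')$ are \Def{close} if there is
$j \in [m]$ such that
\begin{equation}\label{equ:close}
\alpha_i = \alpha'_i \mbox{ for all } i < j \qquad \mbox{and} \qquad
\xi_i = \xi'_i \mbox{ for all } i \geq j.
\end{equation}
This relation is symmetric. The next result is the main step of the construction.

\begin{Proposition}\label{prop:family}
Let $m \geq 1$, $k \geq 2m$, and $(\xi',\alpha') \in \F_q^m \times \F_q^m$. There
are $4q^{k-m}$ Ferrers relations contained in $\E_k$ whose union contains all the
elements of $\E_k$ having a signature close to $(\xi',\alpha')$.
\end{Proposition}

\begin{proof}
Let $W$ be the set of the words $w \in \F_q^m$ such that
$w_1 + \dots + w_m \in \{0,1\}$. For $w \in W$ and $z \in \F_q^{k-2m}$, consider the
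two words of length $k$
\begin{equation}\label{equ:centers}
\begin{array}{ccccccccccccc}
u & := & w_1 & \xi'_1 & w_2 & \xi'_2 & \dots & w_m & \xi'_m
  & z_1 & \dots & z_{k-2m}, \\[2pt]
v & := & \alpha'_1 & w_1 & \alpha'_2 & w_2 & \dots & \alpha'_m & w_m
  & 0 & \dots & 0.
\end{array}
\end{equation}
This gives $2q^{m-1} q^{k-2m} = 2q^{k-m-1}$ pairs $(u,v)$. By Lemma~\ref{lem:cross},
it is enough to show that each element under consideration is captured by one of
them.
\smallbreak

Let $((x,y),(a,b))$ be such an element, with value $t \neq 0$ and signature
$(\xi,\alpha)$, and let $j$ be as in~\eqref{equ:close}. We set
\begin{equation}
z := x_{2m+1} \dots x_k, \qquad
w_i := a_{2i} \mbox{ for } i < j, \qquad
w_i := x_{2i-1} \mbox{ for } i > j.
\end{equation}
There are exactly two choices of the letter $w_j$ such that $w \in W$. For both of
them, the following holds.
\begin{itemize}
\item The words $a$ and $v$ agree at all positions smaller than $2j-1$. This follows
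from~\eqref{equ:close} at odd positions, and from the choice of $w$ at even
positions.
\item The words $x$ and $u$ agree at all positions greater than $2j-1$. Up to
position $2m$, this follows from~\eqref{equ:close} at even positions, and from the
choice of $w$ at odd positions. Beyond $2m$, it follows from the choice of $z$.
\end{itemize}
Hence $(x,a) \in C(u,v)$, and by~\eqref{equ:product},
\begin{equation}
\Angle{x-u,a-v} = (x_{2j-1} - w_j)(\alpha_j - \alpha'_j).
\end{equation}
If $\alpha_j = \alpha'_j$, then this product is zero, and so differs from $t$.
Otherwise, it takes different values for the two choices of $w_j$, and at least one
of these values differs from $t$. In both cases, the element is captured.
\end{proof}

For instance, let $q = 2$, $k = 6$, $m = 3$, and $\xi' = \alpha' = 000$. The words
$x = 111010$ and $a = 011110$ give the signature $(100, 011)$, which
satisfies~\eqref{equ:close} with $j = 2$. We get $w_1 = a_2 = 1$ and
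$w_3 = x_5 = 1$. With $w_2 = 1$, one has $u = 101010$ and $v = 010101$. Then
$x - u = 010000$ and $a - v = 001011$, so that $(u,v)$ captures all the elements of
$\E_6$ built on $x$ and~$a$.

\begin{Lemma}\label{lem:random}
For any $m \geq 1$, there is a set $\Sigma$ of at most $5q^m/(m+1)$ signatures such
that at most $e^{-2}q^{2m}$ signatures are close to no element of $\Sigma$.
\end{Lemma}

\begin{proof}
Fix $(\xi,\alpha)$, and let us count the signatures $(\xi',\alpha')$ close to it
according to the smallest $j$ satisfying~\eqref{equ:close}. For $j = 1$, one has
$\xi' = \xi$ and $\alpha'$ is arbitrary, which gives $q^m$ signatures. For
$j \in [2,m]$, the last position where $\xi$ and $\xi'$ differ is $j-1$, and the
words $\alpha$ and $\alpha'$ share their first $j-1$ letters. This gives
$(q-1)q^{j-2}q^{m-j+1}$ signatures. The total is
\begin{equation}
q^m + (m-1)(q-1)q^{m-1} \geq \frac{m+1}{2}\, q^m .
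\end{equation}

Let $T := \lceil 4q^m/(m+1) \rceil$. Since $q^m \geq m+1$, one has
$T \leq 5q^m/(m+1)$. Choose $T$ signatures uniformly and independently among the
$q^{2m}$ possible ones. The probability that $(\xi,\alpha)$ is close to none of them
is at most
\begin{equation}
\Big(1 - \frac{m+1}{2q^m}\Big)^T \leq e^{-2}.
\end{equation}
By linearity of expectation, some choice leaves at most $e^{-2}q^{2m}$ such
signatures.
\end{proof}

\subsection{The upper bound}
We now put the two kinds of signatures together.

\begin{Lemma}\label{lem:recurrence}
For any $m \geq 1$ and $k \geq 2m$,
\begin{equation}
D(k) \leq \frac{20\, q^k}{m+1} + e^{-2} q^{2m} D(k-2m).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Sigma$ be given by Lemma~\ref{lem:random}. By Proposition~\ref{prop:family},
the elements of $\E_k$ whose signature is close to an element of $\Sigma$ are
covered by at most $4q^{k-m}\, \#\Sigma \leq 20q^k/(m+1)$ Ferrers relations
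contained in $\E_k$. There remain at most $e^{-2}q^{2m}$ signatures. By
Lemma~\ref{lem:fixing} with $I := \{2,4,\dots,2m\}$ and $J := \{1,3,\dots,2m-1\}$,
the elements of $\E_k$ having a given signature form a union of at most $D(k-2m)$
Ferrers relations.
\end{proof}

\begin{Proposition}\label{prop:affine}
For any $k \geq 0$, one has $D(k) \leq 120\, q^k/(k+1)$.
\end{Proposition}

\begin{proof}
We proceed by induction on $k$. For $k \leq 2$, this follows from the bound
$D(k) \leq 2q^k$. For $k \geq 3$, let $m := \lfloor k/3 \rfloor$. Then $m \geq 1$ and
$k-2m+1 \geq m+1 \geq (k+1)/3$. By Lemma~\ref{lem:recurrence} and the induction
hypothesis,
\begin{equation}
\frac{D(k)}{q^k} \leq \frac{20}{m+1} + \frac{120\, e^{-2}}{k-2m+1}
\leq \frac{60 + 360\, e^{-2}}{k+1} \leq \frac{120}{k+1},
\end{equation}
where the last inequality holds because $e^2 > 6$.
\end{proof}

\begin{Theorem}\label{thm:upper}
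For any prime power $q$ and any $n \geq 3$, one has
$\dim \Lat \leq 2000\, q^{n-2}/n$.
\end{Theorem}

\begin{proof}
For $s \in [n-1]$, one has $(s+1)(n-s) \geq n$. Thus, by
Propositions~\ref{prop:covering}, \ref{prop:charts}, and~\ref{prop:affine},
\begin{equation}
\dim \Lat \leq n + 120 \sum_{s=1}^{n-1} \frac{s\, q^{n-1-s}}{n-s}
\leq n + 120\, \frac{q^{n-2}}{n} \sum_{s \geq 1} \frac{s(s+1)}{2^{s-1}}.
\end{equation}
The last sum is equal to $16$. Since $n^2 \leq 5 \cdot 2^{n-2}$ for all $n \geq 3$,
the right-hand side is at most $1925\, q^{n-2}/n$.
\end{proof}

\section{Optimality and consequences}\label{sec:sharp}

We check in this section that Theorem~\ref{thm:upper} is optimal for fixed $q$. We
then show that the counting argument used for this purpose cannot give more than a
constant factor beyond our lower bound, even when $q$ grows, and we finish with an
application to graphs.

\subsection{The order of magnitude of the dimension}
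Let $M$ be the incidence matrix of the points and the hyperplanes of $\F_q^n$. Each
row and each column of $M$ has sum $\kappa := (q^{n-1}-1)/(q-1)$, and two distinct
points lie in $\kappa - q^{n-2}$ common hyperplanes. Therefore, denoting by
$\mathbf{1}$ the all-ones vector,
\begin{equation}\label{equ:gram}
MM^{\mathsf T} = q^{n-2}\, \mathrm{Id} + (\kappa - q^{n-2})\,
\mathbf{1}\mathbf{1}^{\mathsf T}.
\end{equation}
The following lemma is a case of an inequality of Haemers~\cite{Hae95}, and the
count which comes after it is the classical one~\cite{FK88,ACS14,HMT26}.

\begin{Lemma}\label{lem:rectangle}
Let $A$ be a set of points and $B$ be a set of hyperplanes such that
$A \times B \subseteq \AF$. Then $\#A\, \#B \leq q^n$.
\end{Lemma}

\begin{proof}
Let $s := \#A$ and $r := \#B$, which we can assume to be positive. Write the
indicator vectors of $A$ and $B$ as $\frac{s}{N}\mathbf{1} + f$ and
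$\frac{r}{N}\mathbf{1} + g$. Then $f$ and $g$ are orthogonal to $\mathbf{1}$, with
$\|f\|^2 = s(N-s)/N$ and $\|g\|^2 = r(N-r)/N$. As there is no incidence between $A$
and $B$, one has $\kappa sr/N + f^{\mathsf T}Mg = 0$. By~\eqref{equ:gram},
$\|M^{\mathsf T}f\|^2 = q^{n-2}\|f\|^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\kappa^2 sr \leq q^{n-2}(N-s)(N-r) \leq q^{n-2}(N-1)^2 .
\end{equation}
We conclude since $N - 1 = q\kappa$.
\end{proof}

\begin{Proposition}\label{prop:lower}
For any $n \geq 3$, one has $\mu_n(q) \leq n q^n \ln q$.
\end{Proposition}

\begin{proof}
Let $R \subseteq \AF$ be a Ferrers relation, and let $r_1 \geq r_2 \geq \cdots$ be
the cardinalities of its non-empty rows. These rows have a hyperplane in common, so
there are at most $q^{n-1}$ of them. The first $s$ rows all contain the $s$-th one,
and so $r_s \leq q^n/s$ by Lemma~\ref{lem:rectangle}. Besides, $r_s \leq q^{n-1}$.
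Therefore,
\begin{equation}
\#R \leq q \cdot q^{n-1} + \sum_{s=q+1}^{q^{n-1}} \frac{q^n}{s}
\leq q^n \big(1 + (n-2)\ln q\big) \leq n q^n \ln q,
\end{equation}
where we used that $2 \ln q \geq 1$.
\end{proof}

\begin{Theorem}\label{thm:main}
For any prime power $q$ and any $n \geq 3$,
\begin{equation}
\frac{q^{n-2}}{n \ln q} \leq \dim \Lat \leq 2000\, \frac{q^{n-2}}{n}.
\end{equation}
In particular, for any fixed $q$, one has $\dim \Lat = \Theta(q^n/n)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:covering}, $\dim \Lat \geq \#\AF/\mu_n(q)$. The lower bound
then follows from~\eqref{equ:antiflags} and Proposition~\ref{prop:lower}. The upper
bound is Theorem~\ref{thm:upper}.
\end{proof}

The proof of the lower bound involves only points and hyperplanes. Hence the same
two bounds hold for every subposet of $\Lat$ containing all of them, and in
particular for the point-hyperplane incidence poset.

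\subsection{Fractional dimension}
To see that Proposition~\ref{prop:lower} is sharp for all $q$, we work over the
prime field.

\begin{Proposition}\label{prop:large}
For any $n \geq 3$, one has $\mu_n(q) \geq \frac{1}{64}(n-2)\, q^n \ln q$.
\end{Proposition}

\begin{proof}
By sending $(x,y)$ to the point spanned by $(1,x,y)$, and $(a,b)$ to the kernel of
$\Angle{\cdot,(b,a,1)}$, we identify $\E_{n-2}$ with a subset of $\AF$. It is thus
enough to find a large Ferrers relation in $\E_{n-2}$.
\smallbreak

Let $p$ be the characteristic of $\F_q$, let $\Tr : \F_q \to \F_p$ be the trace, and
let $K$ be such that $p^K = q^{n-2}$. We identify $\F_p$ with $[0,p-1]$. The
$\F_p$-bilinear form $\Tr \Angle{x,a}$ on $\F_q^{n-2}$ is non-degenerate. By choosing
dual bases, we encode $x$ and $a$ by words $\bar x$ and $\bar a$ of length $K$ on
$[0,p-1]$ such that $\Tr \Angle{x,a} \equiv \sum_i \bar x_i \bar a_i \pmod p$.
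\smallbreak

Let $c := \lfloor (p+1)/3 \rfloor$, so that $c \geq p/4$. Let $R$ be the set of the
pairs $((x,y),(a,b))$ such that $x \neq 0$, $\Tr y \in [1,c]$, $\Tr b \in [0,c-1]$,
and, with $j := h(\bar x)$,
\begin{equation}\label{equ:hyperbola}
\bar a_i = 0 \mbox{ for all } i < j \qquad \mbox{and} \qquad
\bar x_j \bar a_j < c,
\end{equation}
the product being taken in $\N$. The trace of the value of such a pair is congruent
to an integer of $[1,3c-2] \subseteq [1,p-1]$. Hence $R \subseteq \E_{n-2}$.
Moreover, \eqref{equ:hyperbola} holds if and only if
\begin{equation}
\big(h(\bar x), \bar x_{h(\bar x)}\big) <
\big(\ell(\bar a), c/\bar a_{\ell(\bar a)}\big)
\end{equation}
for the lexicographic order on $\N \times \mathbb{Q}$, where the right-hand side is
read as $(K+1,0)$ if $a = 0$. By~\eqref{equ:ferrers}, $R$ is a Ferrers relation.
\smallbreak

For each $j \in [K]$, the number of pairs $(x,a)$ with $h(\bar x) = j$
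satisfying~\eqref{equ:hyperbola} is
\begin{equation}
p^{j-1} p^{K-j} \sum_{i=1}^{p-1} \Big\lceil \frac{c}{i} \Big\rceil
\geq p^{K-1} c \ln p .
\end{equation}
There are $cq/p$ choices for $y$ and as many for $b$. Thus,
$\#R \geq (c/p)^3 q^n K \ln p$, and we conclude since $K \ln p = (n-2) \ln q$.
\end{proof}

\begin{Theorem}\label{thm:fractional}
For any prime power $q$ and any $n \geq 3$,
\begin{equation}
\frac{q^{n-2}}{n \ln q} \leq \fdim \Lat \leq 384\, \frac{q^{n-2}}{n \ln q}.
\end{equation}
\end{Theorem}

\begin{proof}
Combine Proposition~\ref{prop:covering} with~\eqref{equ:antiflags},
Propositions~\ref{prop:lower} and~\ref{prop:large}, and the inequality
$n - 2 \geq n/3$.
\end{proof}

By Theorems~\ref{thm:upper} and~\ref{thm:fractional}, the ratio of $\dim \Lat$ to
$\fdim \Lat$ is at most $2000 \ln q$, whatever $n$ is. We do not know whether this
ratio is bounded by an absolute constant.

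\subsection{Boxicity of symplectic graphs}
The \Def{boxicity} $\boxi(G)$ of a graph $G$ is the least $d$ such that $G$ is the
intersection graph of a family of products of $d$ closed real intervals. Let $G$ be
a connected $\Delta$-regular graph on $N$ vertices, and let $\lambda$ be the second
largest absolute value of an eigenvalue of its adjacency matrix. It is shown
in~\cite{ACS14} that
\begin{equation}\label{equ:spectral}
\boxi(G) \geq \frac{\Delta^2/\lambda^2}{\log(1 + \Delta^2/\lambda^2)}
\cdot \frac{N-\Delta-1}{2N}.
\end{equation}

Let $n \geq 4$ be even, and endow $\F_q^n$ with a non-degenerate alternating form.
The \Def{symplectic graph} $\Gamma_n(q)$ has the $N$ points of $\F_q^n$ as vertices,
two distinct points being adjacent if they are orthogonal.

\begin{Theorem}\label{thm:boxicity}
For any even $n \geq 4$,
\begin{equation}
\tfrac{1}{2} \dim \Lat \leq \boxi(\Gamma_n(q)) \leq \dim \Lat .
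\end{equation}
In particular, for any fixed $q$, one has $\boxi(\Gamma_n(q)) = \Theta(N/\log N)$.
\end{Theorem}

\begin{proof}
Let $\eta_1, \dots, \eta_d$ be coordinates realizing $d := \dim \Lat$. Since
$P \subseteq P^\perp$ for any point $P$, we can associate with $P$ the product of the
real intervals with endpoints $\eta_i(P) \leq \eta_i(P^\perp)$, for $i \in [d]$. The
boxes of $P$ and $Q$ meet if and only if $\eta_i(P) \leq \eta_i(Q^\perp)$ and
$\eta_i(Q) \leq \eta_i(P^\perp)$ for all $i$, that is, if and only if $P$ and $Q$ are
orthogonal. This proves the upper bound.
\smallbreak

Conversely, the map $(P,Q) \mapsto (P,Q^\perp)$ identifies the ordered pairs of
distinct non-adjacent vertices with $\AF$. In a representation by boxes, each axis
gives two relations of the form~\eqref{equ:ferrers}, according to whether the
interval of $P$ lies entirely before or entirely after that of $Q$. The union of
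these relations is $\AF$, and Proposition~\ref{prop:covering} gives the lower bound.
The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

Under the same identification, $M$ is symmetric and the adjacency matrix of
$\Gamma_n(q)$ is $M - \mathrm{Id}$. By~\eqref{equ:gram}, its eigenvalues other than
the degree $\Delta = \kappa - 1$ are $-1 \pm q^{n/2-1}$. For fixed $q$, the ratio
$\Delta^2/\lambda^2$ is thus of order $N$, and $N - \Delta - 1 = q^{n-1} \geq N/2$.
By Theorem~\ref{thm:boxicity}, these graphs attain~\eqref{equ:spectral} up to a
constant factor. In particular, the logarithm cannot be removed from that bound.

\end{document}
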